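# Short proofs of Fuchs's theorems on idempotents and on the class of the unit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the complex group ring of a torsion-free cocompact lattice in $SL_n(\mathbb C)$ has no nontrivial idempotents. The proof rests on one generating function and uses neither reduction modulo primes nor Kaplansky's positivity theorem. We also compute the order of the unit class in the K-theory of the boundary crossed product, without using the Baum–Connes assembly map or Kasparov products.

## 1. Results and previous work

Fuchs's paper [Fu] has two main theorems, one for each of its parts. We prove both, by independent arguments. His intermediate results on cyclic homology are neither used nor reproved. The novelty claimed here lies in the proofs.

### Idempotents

**Theorem A.** *Let $\Gamma$ be a torsion-free cocompact lattice in $SL_n(\mathbb C)$. Then the only idempotents of $\mathbb C\Gamma$ are $0$ and $1$. Moreover, the canonical trace $\sum a_g g\mapsto a_1$ is integer-valued on $K_0(\mathbb C\Gamma)$.*

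Fuchs uses analytic and local cyclic homology, the Dirac–dual Dirac method and two index theorems. More general results are known. Bass [Ba] treated all torsion-free subgroups of $GL_n(\mathbb C)$. Burger and Valette [BV] reproved his idempotent theorem using embeddings in virtually pro-$p$ groups. A recent preprint [OAI] treats all torsion-free groups by a much longer geometric argument.

The shortest earlier proof of Theorem A that I know follows Formanek [Fo] and Bass. It has four ingredients:

1. specialization of the coefficients to finite fields of large characteristic $p$;
2. the congruence $(x+y)^p\equiv x^p+y^p$ modulo commutators;
3. the fact that no $g\ne1$ in $\Gamma$ is conjugate to a higher power of itself;
4. Kaplansky's theorem [Kap] that a nonzero idempotent has positive canonical trace.

**What is new.** The proof in §2 needs none of 1, 2 and 4. It keeps only the elementary fact about eigenvalues that underlies 3. The idea is that the rank of an idempotent on the polynomials of degree $k$ grows at most polynomially in $k$, whereas nontrivial group elements have exponentially growing eigenvalues there. The proof is self-contained.

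### The class of the unit

Let $X$ be a complete, simply connected Riemannian manifold of nonpositive curvature and dimension $q\ge1$, with visual boundary $\partial X$. Let a discrete group $\Gamma$ act freely and properly on $X$ by isometries. Put
$$M=\Gamma\backslash X,\qquad A=C(\partial X)\rtimes_r\Gamma .$$
Set $\chi=\chi(M)$ if $M$ is compact, and $\chi=0$ otherwise.

**Theorem B.** *For $m\in\mathbb Z$, we have $m[1]=0$ in $K_0(A)$ if and only if $m\in\chi\mathbb Z$.*

This contains Fuchs's torsion criterion, his formula for the exact order, and his non-cocompact theorem. His full list of equivalent conditions is derived in §5.

The first cases are due to Connes [Co]; see [EM] for further history. Fuchs treats symmetric spaces with an invariant $\mathrm{Spin}^c$ structure, using Kasparov's theorem [Kas] that the assembly map is split injective. Emerson and Meyer [EM, Corollary 2] treat general boundary actions. They use equivariant Poincaré duality in KK-theory and assume the Baum–Connes conjecture with coefficients $\mathbb C$ and $C(\partial X)$.

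**What is new.** We prove $\chi[1]=0$ by writing down an invertible rectangular matrix over $A$ (§3). We prove the converse by computing the index of one diagonal family of operators (§4). No assembly map, Dirac element, Kasparov product or $\mathrm{Spin}^c$ structure is needed.

## 2. Proof of Theorem A

We begin with a standard fact.

**Lemma 1.** *Every $g\ne1$ in $\Gamma$ has an eigenvalue of modulus greater than $1$.*

*Proof.* Otherwise all eigenvalues have modulus $1$, since $\det g=1$. Triangularize $g$ and conjugate by diagonal matrices. This gives $x_j\in SL_n(\mathbb C)$ with $x_jgx_j^{-1}\to u$, where $u$ is diagonal and unitary. By cocompactness, after passing to a subsequence, $x_j=y_j\gamma_j$ with $\gamma_j\in\Gamma$ and $y_j\to y$. Then $\gamma_jg\gamma_j^{-1}\to y^{-1}uy$, and this sequence is eventually constant because $\Gamma$ is discrete. So $g$ is conjugate to $u$. Thus $\langle g\rangle$ is bounded and discrete, hence finite, a contradiction. ∎

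*Proof of Theorem A.* Let $e=\sum e_g g$ be an idempotent. For $m\ge1$ and $k\ge0$, let $V_{m,k}$ be the space of homogeneous polynomials of degree $k$ in the entries of an $m\times n$ matrix $Z$. The group acts by $(gf)(Z)=f(Zg)$. Put $P_g(t)=\det(1-tg)$. Triangularizing $g$ and summing geometric series gives Molien's identity [Mo]:
$$\sum_{k\ge0}\operatorname{tr}(g\mid V_{m,k})\,t^k=P_g(t)^{-m}.$$
The trace of an idempotent operator is its rank. Hence
$$H_m(t):=\sum_{k\ge0}\operatorname{rank}(e\mid V_{m,k})\,t^k=\sum_P c_P\,P(t)^{-m},\qquad c_P=\sum_{g:\,P_g=P}e_g, \tag{1}$$
where $P$ runs over the distinct polynomials $P_g$ with $e_g\neq0$. Since $\dim V_{m,k}$ grows polynomially in $k$, the rational function $H_m$ has no pole in the disc $|t|<1$.

Fix $P\ne(1-t)^n$ in (1). By Lemma 1, $P$ has a zero in that disc. To isolate its term, expand
$$\prod_{Q\ne P}(1-Qz)=\sum_j a_jz^j,\qquad a_j\in\mathbb C[t],$$
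where $Q$ runs over the other polynomials in (1). Then
$$\sum_j a_jH_{m+j}=c_P\,P^{-m}\prod_{Q\ne P}\Bigl(1-\frac QP\Bigr).$$
The left side has no pole in the disc. The product on the right is a nonzero rational function independent of $m$. Taking $m$ large therefore forces $c_P=0$.

By Lemma 1, only $g=1$ has $P_g=(1-t)^n$. So $H_m=e_1(1-t)^{-mn}$, that is,
$$\operatorname{rank}(e\mid V_{m,k})=e_1\dim V_{m,k}\qquad\text{for all }m,k. \tag{2}$$
Taking $k=0$ gives $e_1\in\{0,1\}$. Replacing $e$ by $1-e$ if necessary, assume $e_1=0$. By (2), $e$ annihilates every polynomial $f$ on $n\times n$ matrices. Thus
$$0=(ef)(I)=\sum_g e_g f(g).$$
A polynomial can take arbitrary values on a finite set, so $e=0$.

Finally, let $E=\sum E_g g$ be an idempotent $r\times r$ matrix over $\mathbb C\Gamma$. Let it act on $V_{m,k}^{\,r}$, and put $e_g=\operatorname{tr}E_g$. The derivation of (2) is unchanged. Taking $k=0$ gives $\operatorname{tr}E_1=\operatorname{rank}\sum_gE_g\in\mathbb Z$. ∎

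**Remark.** The proof that $e\in\{0,1\}$ works for any subgroup of $GL_n(\mathbb C)$ in which every non-unipotent element has an eigenvalue of modulus greater than $1$. One replaces $e_1$ by $c_{(1-t)^n}$.

## 3. Proof of Theorem B: the relation $\chi[1]=0$

### Preliminaries

Fix $o\in X$. We use the following basic facts about nonpositive curvature [BH, Part II].

* Each map $\exp_x^{-1}:X\to T_xX$ is $1$-Lipschitz.
* Sending $(x,\xi)$ to the unit vector at $x$ pointing to $\xi$ identifies $X\times\partial X$ equivariantly with the unit tangent bundle of $X$.
* Let $\Phi_\xi(s,x)$ be the point at distance $s$ along the ray from $x$ to $\xi$. This map is $1$-Lipschitz in each of $s$ and $x$.
* The Busemann function $b_\xi$, normalized by $b_\xi(o)=0$, is $1$-Lipschitz and depends continuously on $\xi$. It satisfies
$$b_\xi(\Phi_\xi(s,x))=b_\xi(x)-s,\qquad b_{\gamma\xi}(\gamma x)-b_{\gamma\xi}(\gamma y)=b_\xi(x)-b_\xi(y).$$

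For $\xi\in\partial X$, the regular representation $\pi_\xi$ of $A$ on $\ell^2\Gamma$ is given by
$$\pi_\xi(f)\delta_\gamma=f(\gamma^{-1}\xi)\delta_\gamma,\qquad \pi_\xi(g)\delta_\gamma=\delta_{\gamma g^{-1}}.$$
By the definition of the reduced crossed product, $\bigoplus_\xi\pi_\xi$ is faithful.

### The matrix

We may assume that $M$ is compact. We conjugate the simplicial boundary operator by $e^{tb_\xi}$. This is a combinatorial form of Witten's deformation [Wi]; compare also [Ro].

Triangulate $M$ and lift the triangulation to $X$. Choose oriented lifts $\sigma_1,\dots,\sigma_N$ of the simplices of $M$. Their translates form a basis of the simplicial chains of $X$, and this identifies the $\ell^2$-chains with $(\ell^2\Gamma)^N$. Let $d$ be the boundary operator, and let $x_\sigma$ be the barycentre of $\sigma$.

Let $t>0$, to be chosen below. For a matrix $a=(a_{\tau\sigma})$ indexed by simplices, put
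$$a^\xi_{\tau\sigma}=e^{t(b_\xi(x_\tau)-b_\xi(x_\sigma))}\,a_{\tau\sigma}.$$
This is conjugation by a diagonal matrix, so it preserves identities between operators on finite chains.

Write $d\sigma_j=\sum_{i,g}n_{ijg}\,g\sigma_i$, a finite sum. Define $B\in M_N(A)$ by
$$B_{ij}=\sum_g n_{ijg}\,g^{-1}w_{ijg},\qquad w_{ijg}(\xi)=e^{t(b_\xi(gx_{\sigma_i})-b_\xi(x_{\sigma_j}))}.$$
The equivariance of Busemann differences gives $\pi_\xi(B)=d^\xi$.

We shall show that $D=B+B^*$ is invertible for large $t$. The reason is that chains can be pushed towards $\xi$, an idea familiar from [BG].

**Lemma 2.** *There are constants $C,R$ with the following property. For every $\xi$ there are operators $h,\phi$ on finite chains such that:*

* *(a) $dh+hd=\phi-1$;*
* *(b) the entries of $h$ and $\phi$ have modulus at most $C$, and vanish when $\operatorname{dist}(x_\tau,x_\sigma)>R$;*
* *(c) $\phi_{\tau\sigma}\ne0$ implies $b_\xi(x_\tau)\le b_\xi(x_\sigma)-1$.*

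Neither equivariance nor continuity in $\xi$ is required of $h$ and $\phi$.

*Proof.* Let $\eta$ bound the diameters of the simplices, and put $L=2\eta+1$. By cocompactness, the cover of $X$ by open vertex stars has a positive Lebesgue number. The maps $\Phi_\xi$ are uniformly Lipschitz. So there is a single $\Gamma$-invariant triangulation of $[0,L]\times X$, subdividing the product cells, on which every $\Phi_\xi$ has a simplicial approximation $\Psi$. Thus $\Psi(s,y)$ lies in the smallest closed simplex containing $\Phi_\xi(s,y)$.

Regard product cells as subdivided chains, and set
$$h\sigma=\Psi_\#([0,L]\times\sigma),\qquad \phi\sigma=\Psi_\#(\{L\}\times\sigma).$$
Since $\Psi$ maps $\{0\}\times\sigma$ into $\sigma$, the chain $\Psi_\#(\{0\}\times\sigma)$ is a multiple of $\sigma$. Taking boundaries and inducting on dimension shows that it equals $\sigma$. The boundary formula for a product now gives (a).

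For (b), let $C$ bound the number of small simplices in a product cell, and take $R=L+2\eta$.

If $\phi_{\tau\sigma}\ne0$, then $x_\tau=\Psi(L,y)$ for some $y\in\sigma$. Hence
$$b_\xi(x_\tau)\le b_\xi(y)-L+\eta\le b_\xi(x_\sigma)-L+2\eta=b_\xi(x_\sigma)-1,$$
which is (c). ∎

By cocompactness, balls of radius $R$ contain a bounded number of barycentres. Estimating row and column sums therefore gives
$$\|\phi^\xi\|\le C_1e^{-t},\qquad \|h^\xi\|\le C_1e^{tR},$$
with $C_1$ independent of $t$ and $\xi$. Fix $t$ with $C_1e^{-t}\le\frac12$, and put $C_2=C_1e^{tR}$. For an $\ell^2$-chain $u$, (a) gives
$$\tfrac12\|u\|^2\le\bigl|\langle(d^\xi h^\xi+h^\xi d^\xi)u,u\rangle\bigr|
\le C_2\|u\|\bigl(\|(d^\xi)^*u\|+\|d^\xi u\|\bigr)
\le2C_2\|u\|\,\|\pi_\xi(D)u\|.$$
The last step uses $d^\xi u\perp(d^\xi)^*u$, which holds because $(d^\xi)^2=0$.

Thus the self-adjoint element $D$ is bounded below in a faithful representation, so it is invertible in $M_N(A)$. It interchanges even and odd degrees. Hence $A^{N_{\rm ev}}\cong A^{N_{\rm odd}}$, where $N_{\rm ev}$ and $N_{\rm odd}$ count the even- and odd-dimensional simplices of $M$. This proves $\chi[1]=0$.

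## 4. Proof of Theorem B: the converse

Now $M$ may be noncompact. Suppose that $m[1]=0$ with $m>0$. In this section, K-theory and cohomology have compact supports.

We use the ordinary index of a Fredholm family [Bl, §17]. Consider bounded, $*$-strongly continuous operator fields on a $\mathbb Z/2$-graded Hilbert bundle over a locally compact space $Y$. Call a field *compact* if it is norm-continuous, takes compact values and vanishes at infinity. An odd self-adjoint field $F$ with $F^2-1$ compact has an index in $K^0(Y)$, which extends the difference-bundle construction. The index is additive, natural under proper maps, and invariant under even unitary equivalences and compact perturbations. If $F^2=1$ outside an open set $U$, its index is the extension by zero of the index of $F|_U$.

### Step 1. A family that almost commutes with $A$

We use the radial Clifford operator of Mishchenko [Mi] and Kasparov [Kas], and verify directly the properties we need. Rescale the metric so that $\operatorname{dist}(o,\gamma o)>4$ for all $\gamma\ne1$.

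Over $(x,v,\xi)\in TX\times\partial X$ place the Hilbert space $\ell^2\Gamma\otimes\Lambda^*(T_xX\otimes\mathbb C)$, graded by parity. Divide by $\Gamma$, which acts on $\ell^2\Gamma$ by left translation. This gives a Hilbert bundle over
$$Y=\Gamma\backslash(TX\times\partial X).$$
Left translation by $\gamma$ conjugates $\pi_\xi$ to $\pi_{\gamma\xi}$. So $A$ acts on this bundle by the even operators $\pi_\xi(a)\otimes1$.

For $z\in T_xX\otimes\mathbb C$, put
$$c(z)=(z\wedge\cdot)+(z\wedge\cdot)^*,\qquad \nu(z)=\frac{z}{\max(1,|z|)}.$$
The map $c$ is real-linear and $c(z)^2=|z|^2$. Define
$$z_\gamma=\exp_x^{-1}(\gamma o)+iv,\qquad F(\delta_\gamma\otimes\omega)=\delta_\gamma\otimes c(\nu(z_\gamma))\,\omega .$$
The field $F$ is equivariant, odd and self-adjoint. Note that $|z_\gamma|^2=\operatorname{dist}(x,\gamma o)^2+|v|^2$.

An equivariant diagonal field with continuous entries is compact if its $\gamma$-entry tends uniformly to zero as $|z_\gamma|\to\infty$. Indeed, cutting off at large $|z_\gamma|$ approximates it in norm by fields that have compact support in $Y$ and locally only finitely many nonzero entries.

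This applies to $F^2-1$, whose $\gamma$-entry vanishes for $|z_\gamma|\ge1$. It also applies to $gFg^{-1}-F$ for $g\in\Gamma\subset A$, whose $\gamma$-entry has norm
$$|\nu(z_{\gamma g})-\nu(z_\gamma)|\le\frac{2|z_{\gamma g}-z_\gamma|}{\max(1,|z_\gamma|)}\le\frac{2\operatorname{dist}(o,go)}{\max(1,|z_\gamma|)}.$$
Since $F$ commutes with $C(\partial X)$, it commutes with all of $A$ modulo compact fields.

The relation $m[1]=0$ gives a unitary rectangular matrix $A^{m+r}\to A^r$ for some $r$. This matrix intertwines $F^{\oplus(m+r)}$ and $F^{\oplus r}$ modulo compact fields. Therefore
$$m\operatorname{Ind}F=0. \tag{3}$$

### Step 2. Its index

The field $F$ does not depend on $\xi$. So $\operatorname{Ind}F=\rho^*\beta$, where $\rho:Y\to TM$ is the projection and $\beta\in K^0(TM)$ is the index of the same field over $TM$.

The set $U=\{|z_1|<2\}\subset TX$ embeds in $TM$, and $F^2=1$ outside its image. Over $U$, all summands with $\gamma\ne1$ are unitary. Trivialize $TX$ by radial parallel transport from $o$. Then $z_1=-\exp_o^{-1}x+iv$ identifies $U$ with a ball in $\mathbb C^q$, and the remaining summand $c(\nu(z_1))$ is the Bott generator. The manifold $TM$ is always orientable, so
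$$\int_{TM}\operatorname{ch}\beta=\pm1. \tag{4}$$

### Step 3. Divisibility

As in [Fu] and [EM], we finish with the exact sequence of a sphere bundle. The space $Y$ is the unit sphere bundle of the vector bundle
$$TM\otimes\mathbb C\to TM,\qquad v+iw\mapsto v.$$
Let $j$ be its zero section. The pair formed by the disc bundle and the sphere bundle gives an exact sequence
$$K^0(TM\otimes\mathbb C)\xrightarrow{\,j^*\,}K^0(TM)\xrightarrow{\,\rho^*\,}K^0(Y).$$
By (3), $m\beta=j^*\alpha$ for some $\alpha$. Let $a$ be the component of $\operatorname{ch}\alpha$ in degree $2q$. By (4),
$$m=\pm\int_{TM}j^*a.$$
The Thom isomorphism for $TM\otimes\mathbb C\to M$ gives
$$a\in H_c^{2q}(TM\otimes\mathbb C;\mathbb Q)\cong H_c^0(M;\mathbb Q).$$

If $M$ is noncompact, this group is zero, contradicting $m>0$.

If $M$ is compact, then $a=k\theta$, where $\theta$ is the Thom class. Restriction to a fibre shows that $k\in\mathbb Z$, because $K^0(\mathbb C^q)$ is generated by the Bott class. Choose a vector field $W$ on $M$ with nondegenerate zeros. The map $j$ is properly homotopic to $(x,v)\mapsto(x,v+iW(x))$. The latter meets the zero section $M$ transversely, exactly where $v=0$ and $W(x)=0$. Up to one overall sign, the intersection signs are the indices of $W$. By the Poincaré–Hopf theorem, $\int_{TM}j^*\theta=\pm\chi$. Hence $m=\pm k\chi$.

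This completes the proof of Theorem B. ∎

## 5. Fuchs's six conditions

**Corollary.** *Let $G$ be a connected semisimple Lie group with finite centre, $K$ a maximal compact subgroup, and $\Gamma$ a torsion-free cocompact lattice. Put $X=G/K$ and $M=\Gamma\backslash X$, and let $p:SM\to M$ be the unit tangent bundle. The following are equivalent.*

1. *The class $[1]\in K_0(C(\partial X)\rtimes_r\Gamma)$ is torsion.*
2. *The map $p^*$ sends the K-theoretic fundamental class in $K^q(M)$ to a torsion class.*
3. *The map $p^*$ annihilates the orientation class in $H^q(M;\mathbb Q)$.*
4. *$\chi(M)\ne0$.*
5. *The Euler–Poincaré measure of $G$ is nonzero.*
6. *$\operatorname{rank}\mathfrak g=\operatorname{rank}\mathfrak k$.*

*In that case $[1]$ has order $|\chi(M)|$.*

Finite centre is implicit in [Fu], where $G/K$ is a symmetric space of nonpositive curvature. As there, the class in condition 2 is the Bott class of a coordinate ball.

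*Proof.* If $G$ is compact, all assertions hold trivially. Otherwise Theorem B gives 1 ⇔ 4 and the order. The remaining equivalences are classical, and we recall the usual arguments.

The Chern character is a natural rational isomorphism and takes the Bott class of a ball to the orientation class, up to sign. This gives 2 ⇔ 3. By the Gysin sequence, the kernel of $p^*$ on $H^q(M;\mathbb Q)$ is spanned by the Euler class, which is $\chi(M)$ times the orientation class. This gives 3 ⇔ 4.

The Euler form of $X$ is $G$-invariant, so it is a constant $\lambda$ times the volume form. The Euler–Poincaré measure is the corresponding multiple of Haar measure [Se, §3]. The Chern–Gauss–Bonnet theorem gives $\chi(M)=\lambda\operatorname{vol}(M)$, whence 4 ⇔ 5.

The compact dual $G'/K'$ of $X$ has the opposite curvature tensor, so $\chi(G'/K')=\pm\lambda\operatorname{vol}(G'/K')$. By Hopf and Samelson [HS], the quotient of a compact connected Lie group by a closed subgroup has nonzero Euler characteristic exactly when the two groups have equal rank. The ranks of $G'$ and $K'$ are those of $\mathfrak g$ and $\mathfrak k$. This gives 5 ⇔ 6. ∎
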